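\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Difference sets of every size in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanchescu conjectured that, for $d\ge2$, every finite set $A$ which affinely spans $\RR^d$ satisfies
$$|A-A|\ge\Big(2d-2+\frac1{d-1}\Big)|A|-(2d^2-4d+3).$$
Conlon and Lim proved this for $|A|$ sufficiently large in terms of $d$. We settle the conjecture for sets of every size. It is false, but up to affine maps it has exactly two counterexamples: the vertex sets of the four-dimensional cube and of the bipyramid over that cube.
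\end{abstract}

\section{Introduction}

For finite sets $A,B\subset\RR^d$, write $A\pm B=\{a\pm b:a\in A,b\in B\}$ and let $\dim(A)$ be the dimension of the affine hull of $A$. A lemma of Freiman~\cite{F} gives the sharp bound $|A+A|\ge(d+1)|A|-\binom{d+1}2$ when $\dim(A)=d$. The corresponding question for $A-A$ goes back to Uhrin~\cite{U}. Freiman, Heppes and Uhrin~\cite{FHU} showed that $|A-A|$ obeys the same bound, which for $d=2$ is the sharp estimate $3|A|-3$, and Ruzsa~\cite{R} extended this to sums of two different sets. For $d=3$, Stanchescu~\cite{S98} proved the sharp estimate $|A-A|\ge4.5|A|-9$.

In general dimension, put $m=d-1$ and let $J_1,\dots,J_m$ be arithmetic progressions with difference $e_d$, centred at the origin, whose lengths $k_1,\dots,k_m$ are not all $1$. The set $A=\bigcup_i(\{e_i,-e_i\}+J_i)$ is $d$-dimensional. Its difference set has $k_i+k_j-1$ points above each of $\pm e_i\pm e_j$, has $2k_i-1$ above each of $\pm2e_i$ and has $2\max_ik_i-1$ above $0$. Therefore
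\begin{equation}\label{eq:example}
|A-A|=2m(|A|-m)+2\max_i k_i-1.
\end{equation}
With equal lengths, this is a construction of Stanchescu, who conjectured that it is optimal.

\begin{conj}[Stanchescu~\cite{S01}]\label{conj}
If $d\ge2$, every finite $A\subset\RR^d$ with $\dim(A)=d$ satisfies
\begin{equation}\label{eq:main}
|A-A|\ge\Big(2d-2+\frac1{d-1}\Big)|A|-(2d^2-4d+3).
\end{equation}
\end{conj}

For $d\ge4$, Mudgal obtained first $(2d-2)|A|-o(|A|)$ in~\cite{M21} and then \eqref{eq:main} up to an error $O_d(|A|^{1-\delta})$ in~\cite{M22}. Independently of the latter, Conlon and Lim~\cite{CL} proved \eqref{eq:main} itself for $|A|$ sufficiently large in terms of $d$. These arguments start from a structure theorem for large sets of small doubling and leave small sets untouched.

Some restriction is in fact necessary. The cube $K=\{-1,1\}^4$ has $81$ differences, where \eqref{eq:main} asks for $82\frac13$. The $18$-point set $K^+=(K\times\{0\})\cup\{\pm e_5\}\subset\RR^5$ has $81+32+2=115$ differences, where \eqref{eq:main} asks for $115\frac12$. Call a set \emph{exceptional} if it is affinely equivalent to $K$ or $K^+$. Our main result is that there are no other counterexamples.

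\begin{thm}\label{thm:main}
Let $d\ge2$ and let $A\subset\RR^d$ be a finite set with $\dim(A)=d$. Then \eqref{eq:main} holds if and only if $A$ is not exceptional.
\end{thm}

Thus, Conjecture~\ref{conj} is true for all $d\notin\{4,5\}$, and in every dimension it is true for $|A|\ge19$. Taking the $k_i$ in \eqref{eq:example} as equal as possible and recalling that $|A-A|$ is odd, we get the following.

\begin{cor}\label{cor}
If $d\ge2$ and $n\ge2d$ is even, the minimum of $|A-A|$ over $d$-dimensional sets of size $n$ is
$$2(d-1)(n-d+1)+2\Big\lceil\frac n{2d-2}\Big\rceil-1,$$
except for $(d,n)=(4,16)$ and $(5,18)$, where it is smaller by $2$.
\end{cor}

Like~\cite{CL,M22}, we cover $A$ by parallel lines and count differences line by line. However, we use no structure theorem. We project along a direction which needs the fewest lines and apply induction on $d$ to the image. The choice of direction bounds the number of representations of every nonzero difference. The next section develops the estimates for the differences lost in the projection.

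\section{Weighted difference sets}

We write $x_+=\max(x,0)$, and a \emph{cube} is a set affinely equivalent to some $\{-1,1\}^j$. For a nonempty finite set $X$ of dimension $j$, put $g(X)=|X-X|-j|X|$. If $j\ge2$, define the integer $\eta(X)$ by
$$|X-X|=2(j-1)(|X|-j+1)+2\eta(X)-1.$$
Then \eqref{eq:main} for $X$ says that $\eta(X)\ge|X|/(2j-2)$, the exceptional sets have $\eta=2$ and
\begin{equation}\label{eq:g}
g(X)=(j-2)(|X|-2j)+2\eta(X)-3.
\end{equation}
The following bound can be deduced by applying~\cite{CL} to the product of $X$ with a long progression. We give a direct proof.

\begin{lem}\label{lem:iso}
Every nonempty finite set $X$ has $g(X)\ge1$.
\end{lem}

\begin{proof}
Put $X\subset\RR^j$ in isotropic position, so that $\sum_{a\in X}a=0$ and $\sum_{a\in X}\langle a,z\rangle^2=\|z\|^2$ for all $z$. Suppose $z\ne0$ has $r\ge1$ representations as a difference. Split $X$ into maximal progressions with difference $z$, and let $a_i,b_i$ be the endpoints of those with more than one term. These are at most $2r$ distinct points and $\sum(b_i-a_i)=rz$. By Cauchy--Schwarz, $r\|z\|^2\le\sqrt{2r}\,\|z\|$, so $r\|z\|^2\le2$. Summing over $z$ gives $2(|X-X|-1)\ge\sum_{a,b\in X}\|a-b\|^2=2j|X|$.
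\end{proof}

\begin{lem}\label{lem:ind}
Suppose Theorem~\ref{thm:main} holds in dimensions $2,\dots,m$ and $\dim(X)=j\le m$. Then $g(X)\ge|X|/2m$ and, if $j\ge2$, $\eta(X)\ge2$.
\end{lem}

\begin{proof}
The bound on $\eta$ follows from Lemma~\ref{lem:iso} and \eqref{eq:g} if $|X|\le2j$, and from the theorem otherwise. For $j\ge1$, we now have $g(X)\ge1+(|X|-2j)_+\ge|X|/2j$, using \eqref{eq:g} for $j\ge3$ and $|X-X|\ge(j+1)|X|-\binom{j+1}2$ for $j\le2$. The case $j=0$ is trivial.
\end{proof}

\begin{defn}
For a finite set $B$ and a function $w:B\to\ZZ_{\ge0}$, put $c=\sum_bw(b)$, $W=\max w$, $S_\tau=\{b:w(b)\ge\tau\}$ and
$$\Psi(B,w)=\sum_{z\in B-B}\ \max_{b-b'=z}\big(w(b)+w(b')\big).$$
\end{defn}

\begin{lem}\label{lem:weights}
If $\dim(B)=m$, then $\frac12\Psi(B,w)\ge mc+\sum_{\tau=1}^Wg(S_\tau)$.
\end{lem}

\begin{proof}
We induct on $W$, the case $W=0$ being trivial. Let $S=S_1$ and $h=\dim(S)$, and choose $b_1,\dots,b_{m-h}\in B$ which together with $S$ affinely span $B$. The sets $\pm(b_i-S)$ are disjoint from each other and from $S-S$, and they contribute at least $2(m-h)c$ to $\Psi$. The set $S-S$ contributes at least $2|S-S|+\Psi(S,w-1)$. Now use $|S-S|=h|S|+g(S)$ and the induction hypothesis.
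\end{proof}

\begin{lem}\label{lem:cubes}
Let $B=\{-1,1\}^m$. Then $\frac12\Psi\ge3c+3W$ if $m=3$, and $\frac12\Psi\ge\frac{17}4c+\frac{17}2W$ if $m=4$.
\end{lem}

\begin{proof}
Assume that $b_0=(1,\dots,1)$ has weight $W$. If the nonzero coordinates of $z$ all have the same sign, use a representation of $z$ containing $b_0$. These $z$, including $0$, contribute at least $2^mW+c-W$ to $\frac12\Psi$. For the other $z$, bound the maximum by the average over all representations. A vertex with $a$ positive coordinates then receives the coefficient $(3^a-1)(3^{m-a}-1)/2^m$. For $0<a<m$, this is at least $\theta-1$, where $\theta=3$ for $m=3$ and $\theta=\frac{17}4$ for $m=4$. Hence,
\[\tfrac12\Psi\ge2^mW+w(-b_0)+\theta(c-W-w(-b_0))\ge\theta c+(2^m+1-2\theta)W.\qedhere\]
\end{proof}

We need two known results about sums of different sets.

\begin{lem}[Ruzsa~\cite{R}]\label{lem:ruzsa}
If $|X|\ge|Y|\ge1$ and $\dim(X+Y)\ge j$, then
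$$|X+Y|\ge|X|+\sum_{i=1}^{|Y|-1}\min(j,|X|-i).$$
\end{lem}

Fix $h\ge2$ and $k\ge1$. Order $\ZZ_{\ge0}^h$ by the value of $x_1+k(x_2+\dots+x_h)$, breaking ties by putting the lexicographically larger vector first. Let $I_\ell$ consist of the first $\ell$ points and put $F(\ell)=|I_\ell+I_{h+k}|$.

\begin{thm}[Gardner--Gronchi~\cite{GG}]\label{thm:gg}
If $X,S\subset\ZZ^h$ are finite, $\dim(S)=h$ and $|S|=h+k$, then $|X+S|\ge F(|X|)$.
\end{thm}

The same holds in $\RR^h$: identify the group generated by $X\cup S$ with some $\ZZ^N$ and apply a generic homomorphism to $\ZZ^h$. Let $\tilde F$ be the piecewise linear function on $[k,\infty)$ which interpolates the values $\tilde F\big(k\binom{h+a}h\big)=k\binom{h+a+1}h$ for $a\ge0$. Its successive slopes are $\frac{h+1}2,\frac{h+2}3,\dots$, and its first piece is $\frac{h+1}2(\ell+k)$ for $k\le\ell\le(h+1)k$.

\begin{lem}\label{lem:F}
The function $F(\ell)-\ell$ is nondecreasing and $F(\ell)\ge\tilde F(\ell)$ for $\ell\ge k$. If $h=3$, then $F(\ell)\ge2\ell+2k$ for $k\le\ell\le4k+4$ and $F(4k+7)\ge10k+13$. If $(h,k)=(4,1)$, then $F(12)\ge31$.
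\end{lem}

\begin{proof}
We have $I_{h+k}=\{0,e_1,\dots,ke_1,e_2,\dots,e_h\}$. For $x\ne0$, let $i(x)$ be the largest index with $x_i\ne0$. Appending $x$ to the points before it creates at least $h+1-i(x)\ge1$ new sums, namely, $x+e_j$ for $j\ge i(x)$, with $e_1$ replaced by $ke_1$. In particular, $F(k)\ge(h+1)k$.

The points with $x_1+k(x_2+\dots+x_h)=ak+b$, where $0\le b<k$, form a block. We identify it with the lexicographically ordered monomials of degree $a$ by $x\mapsto y_1^{a-x_2-\dots-x_h}y_2^{x_2}\cdots y_h^{x_h}$. For an initial segment $L$ of a block with $a\ge1$, the sum $\sum_{x\in L}(h+1-i(x))$ counts the monomials $uy_j$ with $u\in L$. Give the pair $(u,uy_j)$ the weight $\deg_{y_j}(u)+1$. Each $u$ sends out $h+a$ and each product receives at most $a+1$, so this count is at least $\frac{h+a}{a+1}|L|$. There are $k$ blocks of each degree, so $F\ge\tilde F$.

Finally, after the first $(h+1)k$ points, the numbers $h+1-i(x)$ begin $3,2,1,2,1,1,3$ for $h=3$ and $4,3,2,1,3,2,1$ for $h=4$.
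\end{proof}

\section{Special cases of Theorem~\ref{thm:main}}

Let $A\subset\RR^d$ have dimension $d=m+1\ge3$ and size $n$. Choose a direction $v$ for which the number $\ell$ of parallel lines meeting $A$ is as small as possible. Let $\pi$ be the projection along $v$, let $B=\pi(A)$ and let $w(b)=|A\cap\pi^{-1}(b)|-1$. Then $\dim(B)=m$, $|B|=\ell$ and $c=n-\ell\ge1$. By the choice of $v$, \emph{every nonzero vector has at most $c$ representations in $A-A$}.

Put $\nu=|A-A|-|B-B|$. This counts the points of $A-A$ which are not the highest on their line in direction $v$. Since $|X-Y|\ge|X|+|Y|-1$, we have $\nu\ge\Psi(B,w)$. We also put
$$\sigma=\eta(A)-\eta(B)=\tfrac12\nu-\ell-m(c-2)-1.$$

\begin{lem}\label{lem:few}
If $\ell\le2m$, then $\eta(A)\ge W+1\ge n/2m$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:iso} and~\ref{lem:weights}, $|A-A|\ge m\ell+g(B)+2mc+2W$, that is,
\begin{equation}\label{eq:few}
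2\eta(A)\ge g(B)+1+m(2m-\ell)+2W.
\end{equation}
Moreover, $(W+1)\ell\ge n$.
\end{proof}

\begin{lem}\label{lem:lift}
If $B$ is a cube, $w\equiv1$ and $\nu\le2|B-B|$, then $A$ is a cube.
\end{lem}

\begin{proof}
Every fibre of $A-A$ has exactly three points. The fibre over $0$ shows that all fibres of $A$ are translates of one pair. If $a_b$ is the lower point over $b$, the other fibres show that $a_b-a_{b'}$ depends only on $b-b'$. Hence, $b\mapsto a_b$ is affine.
\end{proof}

We now introduce the notation used in the rest of the proof. Let $S=S_1$, $s=|S|$ and $h=\dim(S)$. Translate so that the affine hull $H$ of the lines $\pi^{-1}(b)$, $b\in S$, is a subspace. It has dimension $h+1$. Put $A_0=A\cap H$, $B_0=\pi(A_0)$, $\ell_0=|B_0|$ and $n_0=|A_0|=\ell_0+c$. With $\nu_0=|A_0-A_0|-|B_0-B_0|$, define the integer
$$\sigma_0=\tfrac12\nu_0-\ell_0-h(c-2)-1.$$
Let $\pm\gamma_1,\dots,\pm\gamma_q$ be the pairs of nonzero cosets of $H$ such that at least one of the pair meets $A$. Put $X_i=A\cap\gamma_i$ and $X_i'=A\cap(-\gamma_i)$, choosing signs so that $t_i=|X_i|\ge t_i'=|X_i'|\ge0$. Note that $\pi$ is injective on these sets. Finally, put
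$$T_i=t_i+t_i',\qquad p=m-q,\qquad n^*=n_0+\sum_i(T_i-2)_+.$$
Since $A$ spans, $p\le h$.

Let $Q\subset A_0$ consist of the $c$ points of $A$ which are not the lowest on their line. Every point of $A-Q$ is counted by $\nu$ and $A-A$ is symmetric, so
\begin{equation}\label{eq:cosets}
\nu\ge\nu_0+2\sum_i\max(|X_i-Q|,|X_i'-Q|),\qquad\nu_0\ge|A_0-Q|.
\end{equation}

\begin{lem}\label{lem:pop}
The following inequalities hold:
\begin{align}
\sigma&\ge(1-p)(c-2)&&\text{if }c\ge2,\label{eq:p2}\\
2\sigma&\ge n^*-5-2p(c-2)&&\text{if }c\ge3,\label{eq:p3}\\
2\sigma&\ge2n^*-3c-6-2p(c-2)&&\text{if }c\ge4,\label{eq:p4}\\
\sigma_0&\ge\ell_0-c/2-3-h(c-2)&&\text{if }c\ge4,\label{eq:c4}\\
\sigma_0&\ge\ell_0-4-h(c-2)&&\text{if }c\ge6.\label{eq:c6}
\end{align}
\end{lem}

\begin{proof}
Let $Q_j$ be the first $j$ points of $Q$ in the lexicographic order. For nonempty $Y\subseteq A$, subtracting the other points of $Q$ from $\min Y$ shows that $|Y-Q|\ge|Y-Q_j|+c-j$. Two distinct translates of $Y$ share at most $c$ points, so
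\begin{equation}\label{eq:ie}
|Y-Q_j|\ge j|Y|-\tbinom j2c\qquad\text{and}\qquad|Y-Q_6|\ge4|Y|-5c.
\end{equation}
Here we apply $1\ge r-\binom r2$ and $1\ge\frac23r-\frac13\binom r2$, respectively, to the number $r$ of translates containing a given point. Taking $Y=A_0$ gives \eqref{eq:c4} and \eqref{eq:c6}.

Let $q'$ be the number of $i$ with $t_i'=0$. Working coset by coset in \eqref{eq:cosets}, we get
$$\nu\ge|A-Q_j|+(c-j)(2q+1)+jq'.$$
Since $n+q'\ge n^*+2q$, \eqref{eq:ie} now gives
$$2\sigma\ge(j-2)n^*-\big(\tbinom j2-3\big)c-j-2-2p(c-2).$$
Take $j=2,3,4$.
\end{proof}

\begin{lem}\label{lem:three}
If $d=3$ and $\eta(A)=2$, then $n=6$ or $A$ is a cube.
\end{lem}

\begin{proof}
We have $|A-A|=4n-5$, so $6\le n\le8$ by Lemma~\ref{lem:iso} and~\cite{S98}. Suppose $n\in\{7,8\}$. The convex hull of $A-A$ has at least six vertices, each uniquely represented. Thus, $c\le2$ would give $|A-A|\ge1+(n(n-1)+6)/2>4n-5$. If $(n,c)=(8,3)$, then $|B-B|\ge13$ and $\nu\ge15$ by \eqref{eq:ie}, which is again too many.

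So $\ell\le4$, and \eqref{eq:few} forces $\ell=4$, $W=1$ and $|B-B|=9$. Hence, $B$ is a parallelogram and $\nu=4n-14$. If $n=7$, then $\Psi(B,w)=9+7>\nu$, which is impossible. If $n=8$, Lemma~\ref{lem:lift} applies.
\end{proof}

\emph{From now on, we assume that $m\ge3$, that Theorem~\ref{thm:main} holds in dimensions at most $m$ and that $A$ violates \eqref{eq:main}, that is, $\eta(A)<n/2m$.} By Lemma~\ref{lem:few}, $\ell>2m$.

\begin{lem}\label{lem:red}
The set $B$ is not exceptional, $c\ge3$, $1\le p\le h$ and
\begin{equation}\label{eq:small}
\sigma<(c-4)/2m.
\end{equation}
\end{lem}

\begin{proof}
If $c=1$, then $\eta(A)=\binom n2+1-m(n-m)\ge n(n-2)/4+1\ge n/2$. So $c\ge2$.

Suppose $B=K$, so that $\sigma<c/8$. Lemma~\ref{lem:cubes} gives $\sigma\ge(c-2)/4$, which forces $c=2$, since $\sigma$ is an integer. But then $|A-A|\ge\binom{18}2$ and \eqref{eq:main} holds.

Suppose $B=K^+$, so that $\sigma<(c-2)/10$. Let $c_1=w(e_5)+w(-e_5)$ and $c_0=c-c_1$. Averaging over the two representations of each $e_5-b$ with $b\in K$, we see that the differences outside $K-K$ contribute at least $c_0+9c_1$ to $\frac12\Psi$. Those in $K-K$ contribute at least $\frac{17}4c_0+\frac{17}2$ if $c_0>0$ and at least $1$ otherwise. Either way, $\sigma\ge(c-2)/4$, a contradiction.

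Thus, $B$ is not exceptional and
\begin{equation}\label{eq:B}
2m\,\eta(B)\ge\ell+2\eta(B)\ge\ell+4.
\end{equation}
This gives \eqref{eq:small}, and the remaining claims follow from \eqref{eq:p2}.
\end{proof}

When $A$ meets as few pairs of cosets as possible, we can also compare $A$ with $A_0$. Put
$$\rho_i=|X_i-A_0|+|X_i-X_i'|-n_0-(h+1)(T_i-2)-1.$$
If $t_i=1$, then $\rho_i=0$ for $T_i=2$ and $\rho_i=h$ for $T_i=1$.

\begin{lem}\label{lem:direct}
If $p=h<m$, then $\eta(A)\ge\eta(A_0)+\sum_i\rho_i$. Consequently, either $A_0$ is exceptional or $2m\rho_i+2\eta(A_0)<T_i$ for some $i$.
\end{lem}

\begin{proof}
The $\gamma_i$ form a basis of $\RR^d/H$, so the cosets $0$, $\pm\gamma_i$, $\pm2\gamma_i$ and $\pm\gamma_i\pm\gamma_j$ are distinct. The coset $\gamma_i-\gamma_j$ contains $X_i-X_j$, while $\gamma_i+\gamma_j$ contains $X_i-X_j'$ and $X_j-X_i'$. Together, these two cosets therefore contain at least $T_i+T_j-2$ differences. Hence,
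$$|A-A|\ge|A_0-A_0|+2\sum_i\big(|X_i-A_0|+|X_i-X_i'|\big)+2\sum_{i<j}(T_i+T_j-2).$$
With $m=h+q$ and $n=n_0+\sum T_i$, this rearranges to the first claim. If $A_0$ is not exceptional, then $2h\,\eta(A_0)\ge n_0$, so $n>2m\,\eta(A)\ge n_0+\sum_i(2m\rho_i+2\eta(A_0))$.
\end{proof}

\begin{lem}\label{lem:h3}
We have $h\ge3$.
\end{lem}

\begin{proof}
Suppose first that $h=2$ and $p=1$. By Lemma~\ref{lem:ruzsa}, $|A_0-Q|\ge n_0+3(c-1)$, so \eqref{eq:cosets} gives $\nu\ge n+(2q+3)(c-1)$ and $2\sigma\ge3c-1-n^*$. Adding \eqref{eq:p3} gives $4\sigma\ge c-2$, contrary to \eqref{eq:small}.

We may therefore assume that $p=h\in\{1,2\}$. We fix $i$, drop it from the notation and contradict Lemma~\ref{lem:direct} by showing that
\begin{equation}\label{eq:goal}
\rho\ge0\qquad\text{and}\qquad6\rho+2\eta(A_0)\ge T.
\end{equation}
Recall that $\eta(A_0)\ge2$, so we may assume that $t\ge2$. Counting line by line,
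\begin{equation}\label{eq:XA}
|X-A_0|\ge|\pi(X)-B_0|+\sum_{\tau=1}^W|\pi(X)-S_\tau|\ge n_0+(W+1)(t-1).
\end{equation}

\medskip\noindent\underline{Case 1: $h=1$}

\noindent
Here \eqref{eq:XA} gives $\rho\ge(W-1)(t-1)$, which suffices if $W\ge2$. If $W=1$, then $2\eta(A_0)\ge n_0\ge2c$. So \eqref{eq:goal} can only fail if $T>n_0$. But then $n^*\ge4c-1$, and \eqref{eq:p3} contradicts \eqref{eq:small}.

\medskip\noindent\underline{Case 2: $h=2$}

\noindent
By \eqref{eq:small} and Lemma~\ref{lem:pop}, $n^*<(11c-5)/3$ if $c\ge4$ and $n^*\le7$ if $c=3$. In both cases,
\begin{equation}\label{eq:T}
T\le n^*-n_0+2<(11c+1)/3-n_0.
\end{equation}

Suppose that $t'\ge1$ and $X-X'$ lies on a line, with direction $u$. By the choice of $v$, the set $A_0$ meets at least $n_0-c+T-2\ge T+1$ lines in direction $u$. Hence, $|X-A_0|\ge n_0+(T+1)(t-1)$ and $\rho\ge(T-3)(t-1)$, which gives \eqref{eq:goal}.

Otherwise, either $t'=0$ or $|X-X'|\ge t+2t'-3$, by Lemma~\ref{lem:ruzsa}. Put $\mu=\min(t-1,s-2)\ge1$. By the same lemma, each two-dimensional set among $B_0,S_1,\dots,S_W$ improves \eqref{eq:XA} by $\mu$, and $B_0$ and $S_1$ are two such sets. Hence,
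\begin{equation}\label{eq:rho}
\rho\ge\begin{cases}(W-1)(t-1)+2\mu-t'&\text{if }t'\ge1,\\(W-2)(t-1)+2\mu+2&\text{if }t'=0.\end{cases}
\end{equation}
In particular, $\rho\ge(W-2)(t-1)+2\mu-1$. If $W\ge3$ or $\mu=t-1$, then $\rho\ge t-2$ and \eqref{eq:goal} holds. So assume that $W\le2$, $t\ge s$ and $\mu=s-2$.

If $W=2$, then $\rho\ge2s-5$ and $c\le2s$. Since $2\eta(A_0)\ge n_0/2$ and $n_0\ge c+s$, \eqref{eq:T} gives
$$T-2\eta(A_0)<(13c-9s+2)/6.$$
The integer on the left is at most $6(2s-5)$ unless $(s,c)=(3,6)$. In that case, $S_2=S$ is also two-dimensional, so $\rho\ge2$, which is enough.

If $W=1$, then $c=s$ and $n_0\ge2s$, so $T\le5s/3$. By \eqref{eq:rho} and $t\ge3$, we have $\rho\ge2s-1-T\ge T/5-1$. Since $\rho$ is an integer, \eqref{eq:goal} follows unless $T=5$ and $s=3$. But $s=3$ gives $T\le n^*-n_0+2\le3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the assumptions of the last section, so that $h\ge3$. Put
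$$k=s-h,\qquad x=s-2h,\qquad E=\sum_{\tau=2}^Wg(S_\tau),\qquad\beta=\sigma_0-E.$$
Then $\beta$ is an integer and $E\ge(c-s)/2m$ by Lemma~\ref{lem:ind}. It remains to estimate $\beta$, which measures the differences lost inside $H$.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item If $h\ge4$, then $\beta\ge x_+/2$. If also $\ell_0>2h$, then $\beta\ge1$, except possibly when $(s,\ell_0)=(h+1,3h-1)$, when $(h,s,\ell_0)=(4,8,14)$ or when $(h,s)=(4,5)$ and $\ell_0\ge13$.
\item If $h=3$ and $\ell_0\le4s-8$, then $\beta\ge\eta(S)-2$. Moreover, $\beta\ge1$ if $(s,\ell_0)=(6,8)$ or if $S$ is a cube and $\ell_0\in\{11,12\}$.
\item If $h=3$, $\ell_0\ge4s-7$ and $W=1$, then $\beta\ge(s-5)_+$.
\item If $h=3$, $\ell_0\ge4s-7$ and $W\ge2$, then $\beta\ge\max(-1,s/6-3)$, and $\beta\ge0$ if $|S_2|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_\tau$ be the set of $z\in B_0-B_0$ whose term in $\Psi(B_0,w)$ is at least $\tau$. Then $\nu_0\ge|Z_1|+|Z_2|+\Psi(S,w-1)$, so Lemma~\ref{lem:weights} gives
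\begin{equation}\label{eq:beta}
2\beta\ge|Z_1|+|Z_2|-2\ell_0-2h(s-2)-2.
\end{equation}
The set $Z_2$ contains $S-S$ and $B_0-S_2$, while $Z_1$ contains $\pm(B_0-S)$. Thus, $|Z_1|\ge F(\ell_0)$ by Theorem~\ref{thm:gg}. Also, if $S\subseteq B'\subseteq B_0$ and $|B'|=s+r$, then
\begin{equation}\label{eq:sub}
|Z_1|\ge|B'-B'|-r(r-1).
\end{equation}

For 1, put $j=\ell_0-s$, $y=\ell_0-2h=x+j$ and $\Lambda=hs+1+(h-2)x_+$. By \eqref{eq:g} and Lemmas~\ref{lem:iso} and~\ref{lem:ind}, $|S-S|\ge\Lambda$. If $y\le0$, then $x\le0$ and \eqref{eq:beta} gives $\beta\ge-y\ge0$. So assume that $y\ge1$. If $W=1$ and $\ell_0>\Lambda$, then \eqref{eq:c4} gives
$$\beta\ge h-1-x/2+(h-2)x_+\ge\max(1,x/2).$$
Otherwise, $|Z_2|\ge\max(\Lambda,\ell_0)$. Since $F(\ell)-\ell$ is nondecreasing, with $\lambda=\min(\ell_0,\Lambda)$ we get
\begin{equation}\label{eq:G}
2\beta\ge F(\lambda)-2\lambda-h(s-4)-1+(h-2)x_+.
\end{equation}
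The slope of $\tilde F$ is at least $2$ up to $k\binom{h+2}2$, which is at least $\Lambda$ when $k\ge2$. If $h\ge5$, the same is true up to $k\binom{h+3}3\ge\Lambda$. Hence, unless $(h,k)=(4,1)$, we may replace $F(\lambda)-2\lambda$ in \eqref{eq:G} by $\tilde F(\lambda')-2\lambda'$ for any $k\le\lambda'\le\lambda$. We will also use \eqref{eq:sub}. Since $\eta(B')\ge2$, it gives
\begin{equation}\label{eq:Tb}
2\beta\ge(h-2)(x+x_+)+r(2h-1-r)-2y\qquad\text{for }0\le r\le j.
\end{equation}

\medskip\noindent\underline{Case 1: $x\ge0$}

\noindent
If $j\le h+1$, take $r=\min(j,h)$ in \eqref{eq:Tb}. This gives $2\beta\ge2(h-3)x+r(2h-1-r)-2j$, which is positive and at least $2x$. If $j\ge h+2$, take $\lambda'=s+h+2\le(h+1)k$ in \eqref{eq:G}. This gives $2\beta\ge(h-3)x+h-4$, which is at least $x$ and is positive unless $(h,s)=(4,8)$. In that case, $\ell_0\ge14$, and if $\ell_0\ge15$, then $\lambda'=15$ gives $\beta>0$.

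\medskip\noindent\underline{Case 2: $x<0$}

\noindent
If $j\le h$, then $r=j$ gives $2\beta\ge(h-4)y+j(h+1-j)>0$. If $j>h$ and $y\le h-1$, then $r=h$ gives $2\beta\ge(h-2)k+h-2y\ge0$, and this is positive unless $k=1$ and $y=h-1$.

Now suppose $y\ge h$. If $(h,k)\ne(4,1)$, then $\lambda'=3h$ gives $2\beta\ge\tilde F(3h)-hs-2h-1$. For $k\ge3$, $k=2$ and $k=1$, respectively, this equals
$$\frac{(h-1)(h-k)}2-1,\qquad\frac{h^2-3h-1}3,\qquad\frac{h^2-3h-4}6,$$
so it is positive. If $(h,k)=(4,1)$, then $12\le\lambda\le21$ and \eqref{eq:G} reads $2\beta\ge F(\lambda)-2\lambda-5$. By Lemma~\ref{lem:F}, this is always at least $-3/2$ and is positive for $\lambda=12$. This proves 1.

\medskip
For the remaining parts, $h=3$, so that $4s-8=4k+4$ and
\begin{equation}\label{eq:b3}
2\beta\ge|Z_1|+|Z_2|-2\ell_0-6k-8,\qquad|Z_2|\ge|S-S|=4k+3+2\eta(S).
\end{equation}

For 2, Lemma~\ref{lem:F} gives $|Z_1|\ge2\ell_0+2k$, so $2\beta\ge2\eta(S)-5$. If $(s,\ell_0)=(6,8)$, then \eqref{eq:sub} gives $|Z_1|\ge25$, so $\beta\ge1$. For nonempty $Y\subset\ZZ^3$, the Brunn--Minkowski inequality applied to $Y+[0,1]^3$ and $[0,1]^3$ gives $|Y+\{0,1\}^3|\ge(|Y|^{1/3}+1)^3$. The right-hand side is subadditive in $|Y|$, so splitting into cosets extends this to $Y\subset\RR^3$. Thus, if $S$ is a cube, $|Z_1|\ge34$ for $\ell_0=11$ and $|Z_1|\ge36$ for $\ell_0=12$. In both cases, $\beta>0$.

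For 3, the case $s\ge6$ follows from \eqref{eq:c6}. If $s\le5$, then $\eta(S)\ge3$ by \eqref{eq:g} and Lemma~\ref{lem:iso}. For $\ell_0\le4k+7$, Lemma~\ref{lem:F} gives $|Z_1|\ge2\ell_0+2k-2$, so $2\beta\ge-1$. For larger $\ell_0$, \eqref{eq:c4} gives $\beta\ge s/2-1$.

For 4, rewrite \eqref{eq:b3} as $2\beta\ge(F(\ell_0)-\ell_0)+(|Z_2|-\ell_0)-6k-8$. The first bracket is at least $6k+4$, and at least $6k+6$ if $\ell_0\ge4k+7$. The second is nonnegative, and positive if $\ell_0\le4k+6$. Hence, $2\beta\ge-3$ and $\beta\ge-1$. If $|S_2|\ge2$, then $|Z_2|\ge|B_0-S_2|\ge\ell_0+3$, so $\beta\ge0$. Finally, suppose $s\ge12$ and put $L=4.5s-9$, so that $4k\le L\le10k$ and $|Z_2|\ge L$. The two brackets sum to at least
$$6k+\tfrac23\big(\min(\ell_0,L)-4k\big)+(L-\ell_0)_+\ge6k+\tfrac23(L-4k),$$
which gives $2\beta\ge s/3-6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw that exceptional sets violate \eqref{eq:main}. For the converse, we induct on $d$, the cases $d=2,3$ being the results of~\cite{FHU,S98}. Let $A$ violate \eqref{eq:main}, with $m\ge3$. By Lemma~\ref{lem:h3}, $3\le h\le m$.

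\medskip\noindent\underline{Case 1: $h<m$}

\noindent
Put $\sigma_i=|X_i-Q|-(T_i+c-2)$ and $\theta=\sum_i\sigma_i+(h-p)(c-2)$. By \eqref{eq:cosets}, $\sigma\ge E+\beta+\theta$, so \eqref{eq:small} gives
\begin{equation}\label{eq:theta}
\beta+\theta<(s-4)/2m.
\end{equation}
If $t_i=1$, then $\sigma_i\ge0$. We claim that if $t_i\ge2$, then $\sigma_i\ge2$ when $W\ge2$ and $\sigma_i\ge\min(1,s-4)$ when $W=1$. Dropping the index on $X$, $t$ and $t'$, we have
$$|X-Q|\ge\sum_{\tau=1}^W|\pi(X)-S_\tau|\ge|\pi(X)-S|+c-s+(W-1)(t-1).$$
Lemma~\ref{lem:ruzsa} gives $|\pi(X)-S|\ge s+t+1$, which proves the claim for $W\ge2$. If $W=1$ and $t\le s$, it gives
$$\sigma_i\ge\sum_{a=1}^{t-1}\big(\min(3,s-a)-2\big)\ge\min(1,s-4).$$
If $W=1$ and $t>s$, it gives $|\pi(X)-S|\ge t+h(s-1)-\binom{h-1}2$. By \eqref{eq:p4} and \eqref{eq:small}, $n^*<2s+3+h(s-2)$. Since $n_0\ge2s$, we get $2t'<h(s-2)+5$. Using $s\ge h+1$, we conclude that
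$$\sigma_i>\tfrac12(h-2)s-\tbinom{h-1}2-\tfrac12\ge h-\tfrac52>0,$$
as claimed.

Suppose that $p<h$ or that some $t_i\ge2$. Then $\theta\ge\min(1,s-4)$, and $\theta\ge2$ if $W\ge2$. If $h\ge4$, Lemma~\ref{lem:core} gives $\beta+\theta\ge1+x_+/2\ge s/2h$, contrary to \eqref{eq:theta}. If $h=3$, then $m\ge4$. In this case, the lemma and $\eta(S)\ge\max(2,s/4)$ give $\beta+\theta\ge0$ for $s=4$ and $\beta+\theta\ge\max(1,s/6-1)\ge(s-4)/8$ for $s\ge5$. This is again a contradiction.

Hence, $p=h$ and every $t_i=1$. By Lemma~\ref{lem:direct}, $A_0$ is exceptional and $\eta(A)\ge2$. Therefore, $n_0+2q\ge n>4m=4(h+q)$. This is only possible if $A_0$ is a four-dimensional cube and $q=1$. Then $n\le18$ and $\eta(A)=2$, so $\rho_1=0$ and $A=A_0\cup\{a,a'\}$ with $a\in\gamma_1$ and $a'\in-\gamma_1$. Equality in the count in Lemma~\ref{lem:direct} forces $a-A_0=A_0-a'$. Thus, $(a+a')/2$ is the centre of $A_0$, and $A$ is equivalent to $K^+$.

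\medskip
In the remaining cases, $h=m$, so that $A_0=A$ and $\eta(A)=\eta(B)+\beta+E$. Hence,
\begin{equation}\label{eq:last}
2m(\eta(B)+\beta)<\ell+s.
\end{equation}

\medskip\noindent\underline{Case 2: $h=m\ge4$}

\noindent
If $\beta\ge1$, then $\beta\ge\max(1,x/2)\ge(s-4)/2m$, and \eqref{eq:B} contradicts \eqref{eq:last}. So $\beta=0$ and we are in one of the three cases listed in Lemma~\ref{lem:core}(1). In the first, $\ell+s=4m\le2m\,\eta(B)$. In the other two, $m=4$ and $\ell\ge13$, so $\eta(B)\ge3$. Then $8\eta(B)\ge\max(24,\ell+6)\ge\ell+s$. Each of these contradicts \eqref{eq:last}.

\medskip\noindent\underline{Case 3: $h=m=3$}

\noindent
Suppose first that $\ell\ge4s-7$. Then $\ell>2s$, so $6\eta(B)\ge3\ell/2>\ell+s$. By \eqref{eq:last} and Lemma~\ref{lem:core}, we must have $\beta=-1$, $W\ge2$ and $|S_2|=1$. Then $E=c-s=W-1$ and $6\eta(A)\ge\ell+s+1+6(W-2)\ge n$, a contradiction.

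Thus, $\ell\le4s-8$ and $\beta\ge\eta(S)-2$. Since $\ell+s\le4(\eta(B)+\eta(S))$, \eqref{eq:last} forces $\eta(B)+\eta(S)\le5$. If $\eta(B)=3$, then $\eta(S)=2$, $\ell\le12$ and $\ell+s>18$. By Lemma~\ref{lem:three}, $S$ is a cube and $\ell\in\{11,12\}$. But then $\beta\ge1$, contrary to \eqref{eq:last}.

So $\eta(B)=2$ and, as $\ell>6$, Lemma~\ref{lem:three} shows that $B$ is a cube. Now \eqref{eq:last} forces $\beta\le0$, so $\eta(S)=2$ and $s\ne6$ by Lemma~\ref{lem:core}(2). Hence, $S=B$. By Lemma~\ref{lem:cubes}, $\eta(A)\ge3W-1$, which is at least $8(W+1)/6\ge n/6$ if $W\ge2$. Therefore, $w\equiv1$, $n=16$ and $\eta(A)\le2$. This means that $\nu\le54=2|B-B|$, so $A$ is equivalent to $K$ by Lemma~\ref{lem:lift}.
\end{proof}

\section{Concluding remarks}

For odd $n>2d$, we have not determined the exact minimum of $|A-A|$. The expression in Corollary~\ref{cor} is still a lower bound, by Theorem~\ref{thm:main}. Deleting a vertex of the convex hull from the example \eqref{eq:example} of size $n+1$ shows that it is within $2(d-2)$ of the truth. It is not always attained, as Lemma~\ref{lem:three} shows for $(d,n)=(3,7)$.

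We have also not classified the cases of equality in \eqref{eq:main}. Stanchescu's sets are not the only ones. The set $(K^+\times\{0\})\cup\{\pm e_6\}$ has $20$ points and $153$ differences, so it attains equality for $d=6$, but it cannot be covered by $2d-2=10$ parallel lines. It would be interesting to know whether there are only finitely many such sporadic examples.

\end{document}
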